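\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\newcommand{\vp}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{A short proof of the inverse entropy formula for endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mihailescu and Munteanu showed that the inverse partition entropy of an ergodic measure satisfies $h^-_f(\mu)=h_f(\mu)-F_f(\mu)$, where $F_f(\mu)$ is the folding entropy. We give a short proof in which one telescoping product yields both inequalities. A weighted count of inverse branches then gives the same formula for inverse Bowen balls, for every ergodic measure of a continuous locally injective map of a compact metric space. This was previously obtained by three separate arguments, under assumptions on the Jacobian or on the hyperbolic structure of the measure.
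\end{abstract}

\textbf{2020 MSC}: 37A35; 28D20; 37B40.

\textbf{Keywords}: Endomorphisms; inverse entropy; folding entropy; inverse Bowen balls; Jacobian of a measure.

\section{Introduction}

Let $f:X\to X$ preserve an ergodic probability measure $\mu$. The entropy $h_f(\mu)$ is the rate of decay of the measure of typical cylinders, by the Shannon--McMillan--Breiman Theorem, and of typical Bowen balls
$$B_n(x,\vp)=\{y: d(f^ix,f^iy)<\vp,\ 0\le i\le n\},$$
by the theorem of Brin and Katok \cite{BK}. A non-invertible map can increase the measure of a set on which it is injective. This increase is described by the Jacobian $J_f(\mu)$ of Parry \cite{P}. The mean of $\log J_f(\mu)$ is Ruelle's folding entropy \cite{R},
$$F_f(\mu)=H_\mu(\epsilon\,|\,f^{-1}\epsilon),$$
where $\epsilon$ denotes the partition into points. For the relations between folding entropy and the growth of preimage sets, see Wu and Zhu \cite{WZ} and Wang and Yang \cite{WY}.

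In \cite{MM} Mihailescu and Munteanu considered the images under $f^n$ of the cylinders and Bowen balls which follow one backward trajectory. They called the decay rates of the measures of these images inverse entropies, and identified them with $h_f(\mu)-F_f(\mu)$. A difference of the same kind appears for iterated function systems as the projection entropy of Feng and Hu \cite{FH}.

\medskip
\textbf{Main goals of the paper:}

Our first goal is a short proof of the general formula of \cite{MM}, which concerns partitions. The second is to replace the three proofs given there for Bowen balls by one argument, with fewer hypotheses. Apart from basic facts on measures and entropy, we use only the Birkhoff and Shannon--McMillan--Breiman Theorems. No result of \cite{MM} enters the proofs of our two theorems.

Throughout, $X$ is a standard Borel space, $f$ is Borel, and partitions are Borel and at most countable. Let $\widehat X$ be the space of prehistories $\hat x=(x_0,x_{-1},\ldots)$, where $f(x_{-i})=x_{-i+1}$, and put $\pi_i(\hat x)=x_{-i}$. The natural extension $\hat f$ is an automorphism of $\widehat X$. It preserves an ergodic measure $\hat\mu$ with $\pi_{i*}\hat\mu=\mu$ for all $i\geq0$.

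\medskip
\textbf{Outline of the paper:}

$\bullet$ \ \textbf{Section 2} contains the proofs of the two formulas. For a partition $\cP$, write $\cP(x)$ for the atom containing $x$, and set
$$[\hat x]^{\cP}_n=\{\hat y\in\widehat X: y_{-i}\in\cP(x_{-i}),\ 0\le i\le n\},\qquad \cP_n^-(\hat x)=\pi_0\big([\hat x]^{\cP}_n\big).$$
Let $h^-_{f,inf}(\mu,\cP,\hat x)$ and $h^-_{f,sup}(\mu,\cP,\hat x)$ be the lower and upper limits of $-\frac1n\log\mu(\cP_n^-(\hat x))$. Integrating them against $\hat\mu$ gives $h^-_{f,inf}(\mu,\cP)$ and $h^-_{f,sup}(\mu,\cP)$. Their suprema over all $\cP$ with $H_\mu(\cP)<\infty$ are denoted by $h^-_{f,inf}(\mu)$ and $h^-_{f,sup}(\mu)$. When these two agree, their value is the \textbf{inverse partition entropy} $h^-_f(\mu)$.

\begin{theorem}\label{A}
Let $\mu$ be $f$-invariant and ergodic. Suppose that $f$ is injective on each atom of a partition $\cA$ with $H_\mu(\cA)<\infty$. Then $F_f(\mu)<\infty$, the inverse partition entropy exists, and
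$$h^-_f(\mu)=h_f(\mu)-F_f(\mu).$$
The value $h_f(\mu)=\infty$ is allowed.
\end{theorem}

For finite $\cA$ this is \cite[Theorem 1.4]{MM}. There the two inequalities are proved separately. The upper bound comes from a Borel--Cantelli argument on the density, inside cylinders, of the points with typical Jacobian \cite[Proposition 2.19]{MM}. The lower bound comes from refining by level sets of the Jacobian \cite[Proposition 2.21]{MM}, and we keep this idea. The simplification is that the level sets control the measure of an image from \emph{both} sides, and that both suprema can be computed on refinements of one level set partition. The density argument is therefore unnecessary, and what remains is a telescoping product.

Now let $(X,d)$ be a compact metric space. The inverse Bowen balls of \cite{MM} are
$$B_n^-(\hat x,\vp)=\{y_0:\ \hat y\in\widehat X,\ d(x_{-i},y_{-i})<\vp,\ 0\le i\le n\}.$$
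We have $B_n^-(\hat x,\vp)\subset f^n(B_n(x_{-n},\vp))$, with equality if $f$ is onto.

\begin{theorem}\label{B}
Let $f$ be a continuous locally injective map of a compact metric space $X$, and let $\mu$ be $f$-invariant and ergodic. Then for $\hat\mu$-a.e. $\hat x$,
$$\lim_{\vp\to0}\liminf_{n\to\infty}\frac{-\log\mu(B_n^-(\hat x,\vp))}{n}=\lim_{\vp\to0}\limsup_{n\to\infty}\frac{-\log\mu(B_n^-(\hat x,\vp))}{n}=h_f(\mu)-F_f(\mu),$$
and the same holds for $f^n(B_n(x_{-n},\vp))$ in place of $B_n^-(\hat x,\vp)$.

More generally, it is enough that $f$ be Borel, that it be injective on each atom of a finite partition $\cA$, and that $\mu$-a.e. point have a neighborhood on which $f$ is continuous and injective.
\end{theorem}

Thus the \textbf{inverse metric entropy} $h^-_{f,B}(\mu)$, defined as the common value of these limits, exists and equals $h^-_f(\mu)$. This contains Theorems 1.1 and 1.5 of \cite{MM}. Both assume that the Jacobian is bounded, the first together with a continuity condition and the second with a zero boundary condition. Theorem 1.6 of \cite{MM} treats special hyperbolic measures of $\mathcal C^2$ maps. Its statement does not mention critical points, but its proof invokes \cite[Proposition 2.27]{MM}, which assumes local injectivity. Under that assumption it is also contained in Theorem \ref{B}. We make no claim for smooth maps with arbitrary critical sets.

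The proof of Theorem \ref{B} does not estimate the Jacobian on a Bowen ball. It bounds instead the total weight of the inverse branches which can reach a given point. Two of its devices are classical. Replacing atoms by compact subsets and a small remainder comes from Misiurewicz's proof of the Variational Principle \cite{Mis}. The almost sure bound for functions of mean at most one is as in Algoet and Cover \cite[Lemma 1]{AC}. A related bound by the folding entropy, for the number of preimages with empirical measure close to $\mu$, is due to Cheng, Li and Wu; see \cite[Section 4]{WY}.

\medskip
$\bullet$ \ In \textbf{Section 3} we apply Theorem \ref{B} to smooth maps and to Tsujii's skew products. We also show that the theorem fails for general continuous maps.

\section{Inverse entropies of measures}

All image sets below are analytic, hence $\mu$-measurable, because Borel maps send analytic sets to analytic sets \cite{K}. We do not assume that $f$ sends null sets to null sets. That assumption is made in \cite{MM}, where $X$ may be a Lebesgue space, and it reduces their setting to ours. Indeed, $f$ and any given countable partition become Borel after a null set is discarded, and the sets $\cP_n^-(\hat x)$ change only within the forward images of this null set.

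We apply two ergodic theorems to $\hat f^{-1}$. The Birkhoff Theorem gives, for $\varphi\in L^1(\mu)$,
\begin{equation}\label{birk}
\frac1n\sum_{i=1}^n\varphi(x_{-i})\longrightarrow\int\varphi\,d\mu\qquad\text{for $\hat\mu$-a.e. }\hat x.
\end{equation}
The set $[\hat x]_n^{\cP}$ is an atom of $\bigvee_{i=0}^n\hat f^{i}\pi_0^{-1}\cP$, and by invariance this partition has the same entropy as $\bigvee_{i=0}^nf^{-i}\cP$. So the Shannon--McMillan--Breiman Theorem for countable partitions \cite{C} gives, whenever $H_\mu(\cP)<\infty$,
\begin{equation}\label{smb}
-\frac1n\log\hat\mu\big([\hat x]_n^{\cP}\big)\longrightarrow h_f(\mu,\cP)\qquad\text{for $\hat\mu$-a.e. }\hat x.
\end{equation}

\subsection{Inverse entropy with respect to partitions.}

Let $\cA$ be as in Theorem \ref{A}. For $A\in\cA$ let $g_A\geq0$ be a Borel Radon--Nikodym derivative with
\begin{equation}\label{rn}
\mu(A\cap f^{-1}B)=\int_Bg_A\,d\mu\qquad\text{for all measurable }B.
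\end{equation}
Then $\sum_Ag_A=1$ almost everywhere, and we choose versions with $\sum_Ag_A\le1$ everywhere. Put $g(x)=g_A(fx)$ for $x\in A$. Each $A$ meets a fiber of $f$ in at most one point. Hence $g(x)$ is the conditional mass of $x$ in its fiber, that is $g=1/J_f(\mu)$, and by concavity of $-t\log t$,
\begin{equation}\label{fold}
F_f(\mu)=-\int\log g\,d\mu=-\sum_{A\in\cA}\int g_A\log g_A\,d\mu\le H_\mu(\cA)<\infty.
\end{equation}
In particular $g>0$ almost everywhere. For $\delta>0$, let $\cC_\delta$ be the join of $\cA$ with the partition formed by the null set $\{g=0\}$ and the sets
$$L_j=\{j\delta\le-\log g<(j+1)\delta\},\qquad j\ge0.$$

\begin{lemma}\label{step}
We have $H_\mu(\cC_\delta)<\infty$. If $g(x)>0$ and $E\subset\cC_\delta(x)$ is analytic, then
$$e^{-\delta}\mu(E)\le g(x)\,\mu(fE)\le e^{\delta}\mu(E).$$
\end{lemma}

\begin{proof}
The first claim follows by a standard estimate (compare Ma\~n\'e \cite{Ma}). If $p_j=\mu(L_j)$, then $\sum_j jp_j\le F_f(\mu)/\delta$. Also $-p_j\log p_j\le jp_j+e^{-j}$, since $\log t\le t$ for $t=e^{-j}/p_j$. So $-\sum_jp_j\log p_j<\infty$, and $H_\mu(\cC_\delta)<\infty$.

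Let $A=\cA(x)$. By injectivity $E=A\cap f^{-1}(fE)$, so (\ref{rn}) gives $\mu(E)=\int_{fE}g_A\,d\mu$. The values of $g_A$ on $fE$ are the values of $g$ on $E$, and these lie between $e^{-\delta}g(x)$ and $e^{\delta}g(x)$.
\end{proof}

\textbf{Proof of Theorem \ref{A}.}
Let $\cQ$ be any partition of finite entropy, let $\delta>0$, and put $\cP=\cQ\vee\cC_\delta$. Take $\hat x$ with $g(x_{-i})>0$ for all $i$, fix $n$, and let $E_i=\pi_i([\hat x]_n^{\cP})$ for $0\le i\le n$. Then
$$E_0=\cP_n^-(\hat x),\qquad E_{i-1}=f(E_i),\qquad E_i\subset\cC_\delta(x_{-i}).$$
Membership of $\hat y$ in $[\hat x]_n^{\cP}$ depends only on $y_{-n}$, so $\mu(E_n)=\hat\mu([\hat x]_n^{\cP})$. Applying Lemma \ref{step} to $E_n,\ldots,E_1$ in turn gives
$$e^{-n\delta}\,\hat\mu\big([\hat x]_n^{\cP}\big)\le\mu\big(\cP_n^-(\hat x)\big)\prod_{i=1}^ng(x_{-i})\le e^{n\delta}\,\hat\mu\big([\hat x]_n^{\cP}\big).$$
By (\ref{birk}), (\ref{smb}) and (\ref{fold}), for $\hat\mu$-a.e. $\hat x$ we obtain
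\begin{equation}\label{two}
\begin{aligned}
h_f(\mu,\cP)-F_f(\mu)-\delta&\le h^-_{f,inf}(\mu,\cP,\hat x)\\
&\le h^-_{f,sup}(\mu,\cP,\hat x)\le h_f(\mu,\cP)-F_f(\mu)+\delta.
\end{aligned}
\end{equation}
Since $\cP$ refines $\cQ$, we have $\cP_n^-(\hat x)\subset\cQ_n^-(\hat x)$ and $h_f(\mu,\cP)\geq h_f(\mu,\cQ)$. Integrating (\ref{two}) therefore gives
\begin{align*}
h^-_{f,sup}(\mu,\cQ)&\le h^-_{f,sup}(\mu,\cP)\le h_f(\mu)-F_f(\mu)+\delta,\\
h^-_{f,inf}(\mu)&\ge h^-_{f,inf}(\mu,\cP)\ge h_f(\mu,\cQ)-F_f(\mu)-\delta.
\end{align*}
Take the supremum over $\cQ$ and let $\delta\to0$. Then $h^-_{f,sup}(\mu)\le h_f(\mu)-F_f(\mu)\le h^-_{f,inf}(\mu)$. As $h^-_{f,inf}(\mu)\le h^-_{f,sup}(\mu)$, all three numbers are equal.
\hfill$\square$

\subsection{Inverse metric entropy.}

We now assume the general hypotheses of Theorem \ref{B}. They hold for a continuous locally injective map, since by compactness $X$ is covered by finitely many open sets of injectivity. The following lemma allows the atoms of a partition to be enlarged.

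\begin{lemma}\label{count}
Let $\cP$ be a finite partition and $\vp>0$. For each $P\in\cP$, let $U_P$ be a Borel set containing the $\vp$-neighborhood of $P$, and let $c_P>0$. Suppose that
\begin{equation}\label{weights}
\sum_{P\in\cP}c_P\,\#\big(U_P\cap f^{-1}y\big)\le1\qquad\text{for every }y\in X.
\end{equation}
Then for $\hat\mu$-a.e. $\hat x$,
$$\liminf_{n\to\infty}\frac{-\log\mu\big(f^n(B_n(x_{-n},\vp))\big)}{n}\ge h_f(\mu,\cP)+\sum_{P\in\cP}\mu(P)\log c_P.$$
\end{lemma}

\begin{proof}
For a word $w=P_1\cdots P_n$ in the atoms of $\cP$, put $c_w=c_{P_1}\cdots c_{P_n}$ and
$$[w]=\{\hat y: y_{-i}\in P_i,\ 1\le i\le n\}.$$
Define sets $V_w$ recursively by $V_\emptyset=X$ and $V_{Pw}=f(U_P\cap V_w)$. If $\hat x\in[w]$, then $f^n(B_n(x_{-n},\vp))\subset V_w$.

The functions $S_n=\sum_{|w|=n}c_w\chi_{V_w}$ satisfy $S_0=1$ and
$$S_{n+1}(y)\le\sum_{P\in\cP}c_P\sum_{z\in U_P\cap f^{-1}y}S_n(z).$$
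By (\ref{weights}) and induction, $S_n\le1$ everywhere. Define $\phi_n$ almost everywhere on $\widehat X$ by $\phi_n=c_w\,\mu(V_w)/\hat\mu([w])$ on $[w]$, for $|w|=n$. Then
$$\int\phi_n\,d\hat\mu\le\sum_{|w|=n}c_w\,\mu(V_w)=\int S_n\,d\mu\le1.$$
So $\sum_nn^{-2}\phi_n$ is integrable, and almost everywhere $\phi_n\le n^2$ for all large $n$. For the word $w=\cP(x_{-1})\cdots\cP(x_{-n})$ this says that
$$-\frac1n\log\mu(V_w)\ge-\frac1n\log\hat\mu([w])+\frac1n\sum_{i=1}^n\log c_{\cP(x_{-i})}-\frac{2\log n}{n}.$$
We conclude by (\ref{smb}), applied at $\hat f^{-1}\hat x$, and by (\ref{birk}).
\end{proof}

\textbf{Proof of Theorem \ref{B}.}
Since $B_n^-(\hat x,\vp)\subset f^n(B_n(x_{-n},\vp))$, it suffices to bound the decay rate from above for the first set and from below for the second. These rates are monotone in $\vp$.

\smallskip
\emph{Upper bound.} Let $\cQ$ be a finite partition into sets of diameter less than $\vp$, and let $\cP=\cQ\vee\cC_\delta$. Then $\cP_n^-(\hat x)\subset B_n^-(\hat x,\vp)$, so (\ref{two}) gives
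$$\limsup_{n\to\infty}\frac{-\log\mu(B_n^-(\hat x,\vp))}{n}\le h_f(\mu)-F_f(\mu)+\delta\qquad\text{for $\hat\mu$-a.e. }\hat x.$$
Let $\delta$ and $\vp$ tend to $0$ along sequences.

\smallskip
\emph{Lower bound.} Fix a finite partition $\cQ$ and $\delta\in(0,1)$, and put $M=\#\cA\cdot\#\cQ$. Countably many open sets on which $f$ is continuous and injective cover almost all of $X$. By inner regularity there are disjoint nonempty compact sets $K_1,\ldots,K_m\subset\{g>0\}$, each lying in one of these open sets and in one atom of $\cQ\vee\cC_\delta$, such that $R=X\setminus\bigcup_jK_j$ satisfies
$$\mu(R)\log(M/\delta)<\delta.$$
Let $\gamma_j=\inf_{K_j}g$, so that $\gamma_j\ge e^{-\delta}g>0$ on $K_j$. The $K_j$ are disjoint, hence for every $y$,
\begin{equation}\label{K}
\sum_{j:\ y\in f(K_j)}\gamma_j\le\sum_{z\in f^{-1}y}g(z)\le\sum_{A\in\cA}g_A(y)\le1.
\end{equation}

Let $U_j$ be the closed $\vp$-neighborhood of $K_j$. For small $\vp$, the map $f$ is continuous and injective on each $U_j$, and the compact sets $f(U_j)$ decrease to $f(K_j)$ as $\vp\downarrow0$. So if a subfamily of the sets $f(K_j)$ has empty intersection, the corresponding sets $f(U_j)$ also have empty intersection for small $\vp$. There are finitely many subfamilies, and we fix one $\vp$ which works for all of them. For any $y$, the sets $f(K_j)$ with $y\in f(U_j)$ then have a common point. Applying (\ref{K}) at that point, we get
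\begin{equation}\label{U}
\sum_{j=1}^m\gamma_j\,\#\big(U_j\cap f^{-1}y\big)\le1\qquad\text{for every }y\in X.
\end{equation}

Let $\cP$ consist of the sets $K_j$ and the nonempty sets $Q\cap R$, $Q\in\cQ$. It refines $\cQ$. Put
$$(U_P,c_P)=\begin{cases}\big(U_j,\ (1-\delta)\gamma_j\big)&\text{if }P=K_j,\\ \big(X,\ \delta/M\big)&\text{if }P=Q\cap R.\end{cases}$$
The atoms $K_j$ contribute at most $1-\delta$ to the sum in (\ref{weights}), by (\ref{U}). The other atoms contribute at most $\delta$, because a fiber has at most $\#\cA$ points. Thus (\ref{weights}) holds. Since $-\log g\ge0$, we also have
\begin{align*}
-\sum_{P\in\cP}\mu(P)\log c_P&\le\int_{X\setminus R}\big(-\log g+\delta-\log(1-\delta)\big)\,d\mu+\mu(R)\log(M/\delta)\\
&\le F_f(\mu)+2\delta-\log(1-\delta).
\end{align*}
Lemma \ref{count} now gives, for $\hat\mu$-a.e. $\hat x$,
$$\liminf_{n\to\infty}\frac{-\log\mu\big(f^n(B_n(x_{-n},\vp))\big)}{n}\ge h_f(\mu,\cQ)-F_f(\mu)-2\delta+\log(1-\delta).$$
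The same bound holds for all smaller $\vp$. To finish, take a sequence of pairs $(\cQ,\delta)$ with $h_f(\mu,\cQ)\to h_f(\mu)$ and $\delta\to0$.
\hfill$\square$

\section{Classes of examples}

\subsection{Smooth endomorphisms}
A $\mathcal C^1$ self-map of a closed manifold without critical points is locally injective. Therefore
$$h^-_{f,B}(\mu)=h^-_f(\mu)=h_f(\mu)-F_f(\mu)$$
for each of its ergodic measures, whether hyperbolic or not. By the last part of Theorem \ref{B}, the same holds for a $\mathcal C^1$ map which is injective on the atoms of a finite partition, provided that its critical set has $\mu$-measure zero.

\subsection{Tsujii's skew products}
Consider the maps $T(x,y)=(lx,\lambda y+\psi(x))$ of $S^1\times\mathbb R$ from \cite{Ts}, where $l\geq2$ is an integer, $1/l<\lambda<1$ and $\psi$ is $\mathcal C^2$. Let $\mu$ be the SRB measure. For almost every member of a suitable family, \cite[Theorem 5.1]{MM} shows that $h^-_T(\mu)=|\log\lambda|$. It places the lower and upper inverse metric entropies between $\frac12|\log\lambda|$ and $|\log\lambda|$.

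For large $L$, the compact set $S^1\times[-L,L]$ is forward invariant and contains the $1$-neighborhood of the support of $\mu$. So it contains the Bowen balls of radius $\vp<1$ centered on that support. Since $T$ is locally injective, Theorem \ref{B} applies on this set and closes the gap:
$$h^-_{T,B}(\mu)=h^-_T(\mu)=|\log\lambda|.$$

\subsection{A continuous map for which the metric formula fails}
Let $Y=\{0,1\}^{\mathbb N}$ carry a compatible metric $\rho$. Let $f$ be the shift on $X=Y^{\mathbb N}$, with the metric $d(a,b)=\sup_{i\ge0}2^{-i}\rho(a_i,b_i)$. Putting the same symbol in front of two points halves their distance. Hence $B_n^-(\hat x,\vp)=B(x_0,\vp)$ for all $n$, and every invariant measure has inverse metric entropy zero.

On the other hand, $\omega\mapsto\big((\omega_{i-j})_{j\ge0}\big)_{i\ge0}$ embeds the two-sided shift on $\{0,1\}^{\mathbb Z}$ into $(X,f)$. The image $\mu$ of the $(\frac12,\frac12)$-Bernoulli measure has $h_f(\mu)=\log2$. It also has $F_f(\mu)=0$, since $f$ is injective on its support. So continuity alone is not enough in Theorem \ref{B}.

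\begin{thebibliography}{99}

\bibitem{AC} P. H. Algoet, T. M. Cover, A sandwich proof of the Shannon--McMillan--Breiman theorem, Ann. Probab. 16 (1988), 899--909.

\bibitem{BK} M. Brin, A. Katok, On local entropy, in: Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

\bibitem{C} K. L. Chung, A note on the ergodic theorem of information theory, Ann. Math. Statist. 32 (1961), 612--614.

\bibitem{FH} D.-J. Feng, H. Hu, Dimension theory of iterated function systems, Comm. Pure Appl. Math. 62 (2009), 1435--1500.

\bibitem{K} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{Ma} R. Ma\~n\'e, A proof of Pesin's formula, Ergodic Theory Dynam. Systems 1 (1981), 95--102.

\bibitem{MM} E. Mihailescu, R. B. Munteanu, Local inverse measure-theoretic entropy for endomorphisms, arXiv:2503.06799.

\bibitem{Mis} M. Misiurewicz, A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space, Ast\'erisque 40 (1976), 147--157.

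\bibitem{P} W. Parry, Entropy and Generators in Ergodic Theory, Benjamin, 1969.

\bibitem{R} D. Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, J. Statist. Phys. 85 (1996), 1--23.

\bibitem{Ts} M. Tsujii, Fat solenoidal attractors, Nonlinearity 14 (2001), 1011--1027.

\bibitem{WY} T. Wang, Y. Yang, Empirical variational principles for preimage entropies, arXiv:2609.00655.

\bibitem{WZ} W. Wu, Y. Zhu, On preimage entropy, folding entropy and stable entropy, Ergodic Theory Dynam. Systems 41 (2021), 1217--1249.

\end{thebibliography}

\end{document}
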